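\documentclass[11pt,a4paper]{article}

\usepackage{amssymb, amsmath}

\newcommand \R {\mathbb{R}}
\newcommand \C {\mathbb{C}}
\newcommand \Z {\mathbb{Z}}
\newcommand \cE {\mathcal{E}}
\newcommand \ii {\mathrm{i}}
\newcommand \one {\mathbf{1}}

\newtheorem{defn}{Definition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{remark}[defn]{Remark}
\newtheorem{notation}[defn]{Notation}

\newenvironment{proof}[1]{
  \trivlist \item[\hskip \labelsep{\it #1}]}{\hfill\mbox{$\square$}
  \endtrivlist}

\title{Four quadratic forms force unbounded degree in \\
Hilbert's 17th problem and the Positivstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Systems with a fixed number of real quadratic equations can be decided in polynomial time.
We prove that they nevertheless have no sum of squares certificates of bounded degree.
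We construct four quadratic forms in $k$ variables such that the quartic
$Q_0^2-Q_1^2-Q_2^2-Q_3^2$ is positive definite and needs a denominator of degree $\Omega(\sqrt k)$
in Hilbert's 17th problem. With one form less, no denominator is needed.
The same lower bound holds for the Positivstellensatz on a system of four quadratic equations, and for
biquadratic forms with only three variables in one of the two groups.
\end{abstract}

\section{Introduction}

Artin's solution of Hilbert's 17th problem (\cite{Artin}) and the Positivstellensatz
(\cite{Kri,Ste}) guarantee that true polynomial inequalities are certified by identities
involving sums of squares. The first elementary recursive bound on the degrees in these identities,
a tower of five exponentials, is due to Lombardi, Perrucci and Roy (\cite{LPR}). It is obtained by
translating into identities the elimination step of the algebraic quantifier elimination method of \cite{PR}.

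Few lower bounds are known. Grigoriev and Vorobjov gave an exponential one for the Positivstellensatz
(\cite{GV}). It is caused by approximate solutions escaping to infinity, and says nothing about
Hilbert's 17th problem. For this problem, there are quartics in $k$ variables which need denominators of degree
linear in $k$ (\cite{BGP}, see also \cite{Gri}, and \cite{BSV,CP} for forms in few variables).
The examples in \cite{GV,BGP,Gri} are all built from about $k$ quadratic polynomials.

When the number of quadratic polynomials is fixed, the number of variables is usually harmless.
The existence of a real solution can be decided in polynomial time (\cite{Bar,GP}).
The absence of complex solutions to $s$ quadratic equations in at least $s$ variables is certified in
degree $2^s$ (\cite{Jel}), and the main invariants of the ideal are bounded in terms of $s$ alone (\cite{AH}).
For one strictly feasible quadratic constraint, the S-lemma certifies every valid quadratic inequality
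in degree $2$ (see \cite{PT}). It is therefore natural to ask whether, for a fixed number of quadratic
polynomials, sum of squares certificates exist in a degree independent of $k$, at least when nothing happens at infinity.
They could then be found by semidefinite programs of polynomial size, in agreement with the complexity
of the decision problem.

The purpose of this paper is to answer this question in the negative, already for four
quadratic forms (Theorem \ref{main}). Thus a polynomial time decision method does not
lead to identities of bounded degree. The obstruction we find also applies to Lasserre's hierarchy
(Remark \ref{rem:lasserre}) and to proofs by case distinction on signs (Remark \ref{rem:signs}).

We fix first some terminology.

A \emph{multiplier} of a real polynomial $P$ is a non-zero sum of squares of polynomials $\sigma$ such that
$\sigma P$ is a sum of squares of polynomials. If $P$ is a sum of squares of rational functions with
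common denominator $D$, then $D^2$ is a multiplier of $P$.
A \emph{biquadratic form} $B(x,y)$ is a polynomial which is a quadratic form in each of the two
groups of variables $x$ and $y$. It is \emph{positive} if $B(x,y)>0$ whenever $x \ne 0$ and $y \ne 0$.

Our main result is the following.

\begin{theorem}\label{main}
Let $m \ge 3$, $k = 12m^2+2$ and $x = (x_1,\dots,x_k)$.
\begin{enumerate}
\item There are quadratic forms $Q_0,Q_1,Q_2,Q_3 \in \Z[x]$ such that $Q_0$ and
$$
P = Q_0^2-Q_1^2-Q_2^2-Q_3^2
$$
are positive definite, and every multiplier of $P$ has degree at least $2m-4$.

\item There are polynomials $F_1,F_2,F_3,F_4 \in \Z[x,t_1,t_2,t_3]$ of degree $2$ such that
$F_1^2+\dots+F_4^2$ has no real zero and tends to infinity at infinity, and in every identity
$$
1 + \sigma + A_1F_1+A_2F_2+A_3F_3+A_4F_4 = 0
$$
of real polynomials with $\sigma$ a sum of squares, $\sigma$ has degree at least $m$.

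\item There is a positive biquadratic form $B \in \Z[x,y_0,y_1,y_2]$ such that every multiplier of $B$ in
$\R[x,y_0,y_1,y_2]$ has degree at least $2m-4$.
\end{enumerate}
The coefficients of $Q_0,\dots,Q_3$, $F_1,\dots,F_4$ and $B$ have bitsize $m^{O(1)}$.
\end{theorem}

The number of forms in item 1 cannot be reduced: if $Q_3=0$, then $P$ is itself a sum of squares
(Proposition \ref{prop:three}). The number of variables $y$ in item 3 cannot be reduced either, since
with two of them every non-negative biquadratic form is a sum of squares (\cite{Cal}). That this fails with three
was shown by Choi (\cite{Choi}).

The proof is based on a quadratic form which, on a certain variety, is the squared modulus of a
function $\ell$ that polynomials of small degree cannot detect: all of them vanish to even order along $\ell=0$.
Sums of their squares then vanish to an order divisible by $4$, while $|\ell|^2$ vanishes to order $2$.

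The plan of the paper is the following. Section \ref{sec:prelim} contains preliminaries on size estimates
and multipliers, and the case of three forms. In Section \ref{sec:hiding} we carry out the main step,
which is to hide the function $\ell$. In Section \ref{sec:main} we deduce Theorem \ref{main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Size estimates}

The estimates in this subsection are needed only to control the bitsize in Theorem \ref{main}.

\begin{notation}
For a complex polynomial $A$, we denote by $\|A\|$ the sum of the moduli of its coefficients.
We write $a \lesssim b$ if $a \le 2^{m^c}b$ for an absolute constant $c$, and $a \asymp b$ if
$a \lesssim b$ and $b \lesssim a$.
\end{notation}

\begin{lemma}\label{lem:size}
Let $A$ be a polynomial of degree $d$ in $q$ variables, with $d,q \le m^{O(1)}$.
\begin{enumerate}
\item If $A'$ is obtained by substituting polynomials of norm $\lesssim 1$ for the variables of $A$, then
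$\|A'\| \lesssim \|A\|$.
\item $\displaystyle \int_{[1,2]^q}|A|^2 \asymp \|A\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}{Proof:}
Item 1 holds because the norm is submultiplicative. For item 2, we have $|A| \le 2^d\|A\|$ on the cube.
Conversely, we expand $A$ in products of orthonormal Legendre polynomials of $[1,2]$. There are at most
$2^{q+d}$ such products of degree at most $d$, each of them has norm $2^{O(d)}$, and each coefficient of
the expansion is bounded by the $L^2$ norm of $A$.
\end{proof}

\subsection{Restriction of multipliers}

A multiplier may vanish identically on a given variety. The following standard argument
gets around this without increasing the degree.

\begin{lemma}\label{lem:restriction}
Let $P \in \R[X_1,\dots,X_l]$ of degree $4$ have a multiplier of degree $2d$, and let
$\Phi : \R^q \to \R^l$ be a polynomial map with $P\circ\Phi \ne 0$. Then there are real polynomials $U_h$ of
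degree at most $d$ and $V_h$ of degree at most $d+2$ such that some $U_h\circ\Phi$ is non-zero and
$$
\Big(P\sum_h U_h^2-\sum_h V_h^2\Big)\circ\Phi = 0.
$$
\end{lemma}

\begin{proof}{Proof:}
We write $P\sum A_h^2=\sum B_h^2$ with $A_1 \ne 0$, $\deg A_h \le d$ and $\deg B_h \le d+2$. We choose
$\upsilon\in\R^l$ with $A_1(\Phi(0)+\upsilon)\ne0$ and substitute $X=\Phi+t\upsilon$, where $t$ is a new variable.
Let $r$ be the least order in $t$ of the polynomials $A_h(\Phi+t\upsilon)$.
Lowest terms do not cancel in a sum of real squares, and $P\circ\Phi\ne0$. So both sides have order $2r$, and every
$B_h(\Phi+t\upsilon)$ has order at least $r$. It is enough to take for $U_h$ and $V_h$ the coefficients
of $t^r$ in $A_h(X+t\upsilon)$ and $B_h(X+t\upsilon)$.
\end{proof}

\subsection{Three quadratic forms}

The next proposition is a classical consequence of the matrix Fej\'er--Riesz theorem. We include it only for comparison.

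\begin{proposition}\label{prop:three}
Let $Q_0,Q_1,Q_2$ be real quadratic forms such that $Q_0$ and $Q_0^2-Q_1^2-Q_2^2$ are non-negative.
Then $Q_0^2-Q_1^2-Q_2^2$ is a sum of squares.
\end{proposition}

\begin{proof}{Proof:}
The matrix of $Q_0+Q_1\cos\theta+Q_2\sin\theta$ is a positive semidefinite trigonometric polynomial of degree
at most $1$. By \cite{Ros}, it equals $(M+e^{\ii\theta}N)^*(M+e^{\ii\theta}N)$ for some complex matrices $M,N$.
With $u=Mx$ and $v=Nx$ we obtain
$$
Q_0^2-Q_1^2-Q_2^2=(|u|^2+|v|^2)^2-4\Big|\sum_h u_h\bar v_h\Big|^2
=(|u|^2-|v|^2)^2+4\sum_{h<l}|u_hv_l-u_lv_h|^2.
$$
\end{proof}

\section{Hiding a square}\label{sec:hiding}

In this section $m\ge3$ is fixed, $I=\{1,\dots,m\}^2$ and $n=2m^2$. Vectors in $\C^n$ are written as pairs of vectors in $\C^I$,
and $\one\in\C^I$ is the vector with all its entries equal to $1$.

\subsection{A family of isotropic subspaces}

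\begin{defn}\label{def:matrices}
For $\mu=(\mu_1,\mu_2)\in I$, let $\alpha_\mu=\mu_1$ and $\beta_\mu=-\mu_2$. We denote by $\alpha$ and $\beta$ the
diagonal matrices with these entries, and by $Y$ the matrix with entries
$$
Y_{\mu\nu}=\frac1{2(\beta_\mu-\alpha_\nu)}, \qquad \mu,\nu\in I.
$$
We define
$$
T=\begin{pmatrix}\alpha&Y\\0&\beta\end{pmatrix},\qquad
S=\begin{pmatrix}\beta&Y^t\\0&\alpha\end{pmatrix},\qquad
J=\begin{pmatrix}0&{\rm Id}\\{\rm Id}&0\end{pmatrix},\qquad
e=\begin{pmatrix}\one\\0\end{pmatrix}.
$$
On the space $\cE=\C^n\times\C^n\times\C$, with elements $p=(\xi,\eta,\tau)$, we consider the Hermitian form
$$
H(p)=\eta^tJ\bar\eta-\xi^tJ\bar\xi+|\tau|^2,
$$
which has $n+1$ positive and $n$ negative eigenvalues.
For $z,w\in\C$ we define linear maps $f_{z,w}:\C^n\to\cE$ and $g_{z,w}:\cE\to\C^n$ by
$$
\begin{array}{rcl}
f_{z,w}(\zeta)&=&\big((T-z)\zeta,\ (S-w)\zeta,\ e^tJ\zeta\big),\\[2mm]
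g_{z,w}(p)&=&(S-w)\xi-(T-z)\eta-\tau e.
\end{array}
$$
\end{defn}

Since $(\beta_\mu-\alpha_\nu)Y_{\mu\nu}+(\beta_\nu-\alpha_\mu)Y_{\nu\mu}=1$, block multiplication gives
\begin{equation}\label{eq:adhm}
ST-TS=ee^tJ,\qquad JS=T^tJ,\qquad JT=S^tJ.
\end{equation}

\begin{remark}
The first relation in (\ref{eq:adhm}) is the complex ADHM equation, and $f$ and $g$ are the maps of the associated
monad (\cite{ADHM,Don}). Definition \ref{def:matrices} is borrowed from that theory, the guiding fact being that a sheaf on the plane with large
second Chern class may have no sections of small degree. No result on monads is used below.
\end{remark}

\begin{lemma}\label{lem:positive}
Let $z\in\C$. The kernel of $g_{z,\bar z}$ contains the image of $f_{z,\bar z}$ and is $H$-orthogonal to it,
and $H$ is non-negative on this kernel.
\end{lemma}

\begin{proof}{Proof:}
By (\ref{eq:adhm}), $g_{z,w}\circ f_{z,w}=0$, and the $H$-product of $p$ and $f_{z,\bar z}(\zeta)$ is
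$$
\eta^tJ(S-z)\bar\zeta-\xi^tJ(T-\bar z)\bar\zeta+\tau e^tJ\bar\zeta=-g_{z,\bar z}(p)^tJ\bar\zeta.
$$
This proves the first two assertions.

Next, $f_{z,\bar z}$ is injective. Indeed, if it vanishes at $\zeta=(\zeta_+,\zeta_-)$, then
$(\beta-z)\zeta_-=(\alpha-\bar z)\zeta_-=0$. Since $\alpha_\mu$ and $\beta_\mu$ are distinct real numbers,
$\zeta_-=0$. Then $(\alpha-z)\zeta_+=(\beta-\bar z)\zeta_+=0$, and $\zeta_+=0$ for the same reason.

So a vector $p$ in the kernel with $H(p)<0$ would span, together with the image of $f_{z,\bar z}$, a subspace
of dimension $n+1$ on which $H\le0$. This contradicts the signature of $H$.
\end{proof}

We now describe two vectors in the kernel of $g_{z,w}$, each depending on only one of the parameters.

\begin{notation}
We denote
$$
a_w=\Big(\big((\beta-w)^{-1}\one,0\big),\ 0,\ 1\Big),\qquad
b_z=\Big(0,\ \big(-(\alpha-z)^{-1}\one,0\big),\ 1\Big),
$$
which are rational functions with values in $\cE$, and
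$$
\theta_{z,w}=\big((\alpha-z)^{-1}(\beta-w)^{-1}\one,\ 0\big),\qquad
\Delta=\prod_{1\le h\le m}(z^2-h^2)(w^2-h^2).
$$
\end{notation}

After multiplication by $\Delta$, the entries of $a_w,a_z,b_w,b_z,\theta_{z,w}$ and $\theta_{w,z}$ become
polynomials in $z,w$ of norm $\lesssim1$.

\begin{lemma}\label{lem:frames}
We have $g_{z,w}(a_w)=0$, $H(a_w)=1$ and $a_w-b_z=f_{z,w}(\theta_{z,w})$. Moreover, for every $\mu\in I$ there is
$\theta_\mu\in[-1,1]^n$ such that $a_w-f_{z,w}(\theta_\mu)$ vanishes at $(z,w)=(\beta_\mu,\alpha_\mu)$.
\end{lemma}

\begin{proof}{Proof:}
The first three identities hold because, on the subspace $\C^I\times\{0\}$, the matrices $T$ and $S$ act as $\alpha$ and $\beta$
and the bilinear form defined by $J$ vanishes.

We take $\theta_\mu=(\zeta_+,\zeta_-)$, where $\zeta_-$ is the $\mu$-th vector of the canonical basis and
$(\zeta_+)_\nu=-Y_{\mu\nu}/(\beta_\nu-\alpha_\mu)$. Then $(S-\alpha_\mu)\theta_\mu=0$ and $e^tJ\theta_\mu=1$.
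The second half of $(T-\beta_\mu)\theta_\mu$ is zero, and the entries of its first half are
$$
\frac{(\beta_\mu-\alpha_\nu)Y_{\mu\nu}}{\beta_\nu-\alpha_\mu}+Y_{\nu\mu}=\frac1{\beta_\nu-\alpha_\mu}.
$$
Therefore $f_{\beta_\mu,\alpha_\mu}(\theta_\mu)=a_{\alpha_\mu}$.
\end{proof}

\begin{defn}\label{def:phi}
We identify $\cE\times\C^n$ with $\R^k$, $k=12m^2+2$, and write its elements as $x=(p,\omega)$.
We view $H$ as a real quadratic form in $x$. We define $\R$-linear maps $u,v:\R^k\to\C^{2n}$ and a quadratic form $L$ by
$$
u=\big(\omega,\ \overline{S\xi-T\eta-\tau e+\omega}\big),\qquad v=(\eta,\ \bar\xi),\qquad L=|u|^2+|v|^2.
$$
For $(z,\zeta,\ell)\in\C\times\C^n\times\C$, we define $\Phi(z,\zeta,\ell)=(x,y)\in\R^k\times\R^3$ by
$$
p=f_{z,\bar z}(\zeta)+\ell\,\Delta(z,\bar z)\,a_{\bar z},\qquad \omega=z\eta,\qquad
y=(1,\,{\rm Re}\,z,\,{\rm Im}\,z),
$$
where $\eta$ is the second component of $p$.
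\end{defn}

The map $\Phi$ is polynomial in the real and imaginary parts of $z,\zeta,\ell$. The form $L$ is positive definite,
since $u=v=0$ implies $x=0$. The equation $u=zv$ is equivalent to $\omega=z\eta$ and $g_{z,\bar z}(p)=0$, while
$v=0$ implies $H=|\tau|^2$. So Lemma \ref{lem:positive} and Lemma \ref{lem:frames} give
\begin{equation}\label{eq:implication}
u \hbox{ and } v \hbox{ linearly dependent over } \C \quad\Longrightarrow\quad H\ge0,
\end{equation}
\begin{equation}\label{eq:onphi}
u\circ\Phi=z\,(v\circ\Phi),\qquad H\circ\Phi=\Delta(z,\bar z)^2\,|\ell|^2.
\end{equation}

\subsection{Polynomials of small degree vanish to even order}

\begin{notation}\label{not:expansion}
For $A\in\R[x,y]$ we write
$$
A\circ\Phi=\sum_{i+j\le\deg A}C_{ij}(z,\bar z,\zeta,\bar\zeta)\,\ell^i\bar\ell^j,
\qquad C_{ij}\in\C[z,w,\zeta,\zeta'],
$$
and we denote $N_r(A)=\max_{i+j=r}\|C_{ij}\|$.
\end{notation}

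The following proposition is the heart of the paper. In particular, it says that if $\deg A<m$ and $A\circ\Phi\ne0$, the
part of lowest degree of $A\circ\Phi$ in $\ell,\bar\ell$ is a single term $C_{ii}|\ell|^{2i}$.

\begin{proposition}\label{prop:even}
Let $A\in\R[x,y]$ with $\deg A<m$. For $i\ne j$,
$$
\|C_{ij}\|\lesssim\max_{r<i+j}N_r(A).
$$
\end{proposition}

\begin{proof}{Proof:}
Since $A\circ\Phi$ is real valued, $\|C_{ij}\|=\|C_{ji}\|$. So we suppose $i>j$, and also $i+j<m$.
Let $M=\max_{r<i+j}N_r(A)$. We call a rational function \emph{negligible} if it equals $D/\Delta^{i+j}$
for some $D\in\C[z,w,\zeta,\zeta']$ of degree $m^{O(1)}$ with $\|D\|\lesssim M$.

We write $A$ as a polynomial in $p,\bar p,\omega,\bar\omega,y$. Given two rational functions $\rho,\rho'$ of $z,w$
with values in $\cE$, we replace $p$ and $\bar p$ by
$$
(\xi,\eta,\tau)=f_{z,w}(\zeta)+\ell\rho\qquad\hbox{and}\qquad(\xi',\eta',\tau')=f_{w,z}(\zeta')+\ell'\rho',
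$$
and we replace $\omega$, $\bar\omega$ and $y$ by $z\eta$, $w\eta'$ and $\big(1,\frac{z+w}2,\frac{z-w}{2\ii}\big)$.
Here $z,w,\zeta,\zeta',\ell,\ell'$ are independent variables. We denote by $c[\rho,\rho']$ the coefficient of
$\ell^i\ell'^j$ in the result, and we set $c=c[a_w,a_z]$. Then $C_{ij}=\Delta^{i+j}c$, and we have to prove that $c$ is negligible.

{\it First Step:} We show that $c[\rho,\rho']-c$ is negligible when $(\rho,\rho')$ is one of the pairs
$$
(a_w,\,b_w),\qquad(b_z,\,a_z),\qquad\big(a_w-f_{z,w}(\theta_\mu),\,a_z\big)\ \hbox{ with }\mu\in I.
$$
By Lemma \ref{lem:frames}, in each case $\rho=a_w-f_{z,w}(\theta)$ and $\rho'=a_z-f_{w,z}(\theta')$, where
the entries of $\Delta\theta$ and $\Delta\theta'$ are polynomials of norm $\lesssim1$. So this change of pair amounts to a
translation of $\zeta$ and $\zeta'$, and $\Delta^{i+j}c[\rho,\rho']$ is the coefficient of $\ell^i\ell'^j$ in
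$$
\sum_{i',j'}C_{i'j'}(z,w,\zeta-\ell\Delta\theta,\zeta'-\ell'\Delta\theta')\,\ell^{i'}\ell'^{j'}.
$$
The terms with $i'+j'\ge i+j$ contribute exactly $C_{ij}$. By Lemma \ref{lem:size}, the remaining ones contribute a polynomial of
norm $\lesssim M$.

{\it Second Step:} We approximate $c$ by a polynomial of degree less than $m$ in each of $z$ and $w$.

For the pair $(a_w,b_w)$, all the expressions substituted in $A$ are polynomials of degree at most $1$ in $z$.
This includes $z\eta$, because $\eta=(S-w)\zeta$. Hence $c[a_w,b_w]$ is a polynomial of degree less than $m$ in $z$,
with coefficients rational in $w$. Symmetrically, $c[b_z,a_z]$ is a polynomial of degree less than $m$ in $w$, with coefficients rational in $z$.

Let $\Lambda_z$ and $\Lambda_w$ be the operators of Lagrange interpolation, in $z$ and in $w$ respectively, at the nodes $m+1,\dots,2m$.
At these nodes $\prod_h(z^2-h^2)$ takes non-zero integer values, so both operators map negligible functions to negligible functions.
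By the first step,
$$
c-\Lambda_zc=(1-\Lambda_z)(c-c[a_w,b_w])\qquad\hbox{and}\qquad c-\Lambda_wc=(1-\Lambda_w)(c-c[b_z,a_z])
$$
are negligible. Let $\tilde c=\Lambda_z\Lambda_wc$. It is a polynomial of degree less than $m$ in each of $z$ and $w$, and
$c-\tilde c=(c-\Lambda_zc)+\Lambda_z(c-\Lambda_wc)$ is negligible.

{\it Third Step:} We bound $\tilde c$ on a grid.

We fix $\mu\in I$, substitute $z=\beta_\mu+t$ and $w=\alpha_\mu+t$, and consider the constant term of the Laurent expansion at $t=0$.
This substitution turns $\Delta$ into $t^2\Theta(t)$, with $\Theta\in\Z[t]$, $\Theta(0)\ne0$ and $\|\Theta\|\lesssim1$.
The Taylor coefficients of $\Theta^{-(i+j)}$ of order at most $2m$ then have modulus $\lesssim1$. So the constant term of a negligible function
is a polynomial in $\zeta,\zeta'$ of norm $\lesssim M$.

We apply this to
$$
\tilde c-c\big[a_w-f_{z,w}(\theta_\mu),\,a_z\big],
$$
which is negligible by the two previous steps. By Lemma \ref{lem:frames}, $a_w-f_{z,w}(\theta_\mu)$ is $O(t)$, and $a_z$ is $O(1/t)$.
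Hence $c[a_w-f_{z,w}(\theta_\mu),a_z]$ is $O(t^{i-j})$, and its constant term is zero because $i>j$. We obtain
$$
\|\tilde c(\beta_\mu,\alpha_\mu,\zeta,\zeta')\|\lesssim M.
$$

The points $(\beta_\mu,\alpha_\mu)$ form the grid $\{-m,\dots,-1\}\times\{1,\dots,m\}$, and $\tilde c$ is recovered from its values
on this grid by interpolation. Therefore $\|\tilde c\|\lesssim M$, and $c$ is negligible.
\end{proof}

\subsection{Absence of multipliers}

We can now compare orders of vanishing modulo $4$.

\begin{proposition}\label{prop:nomult}
There is an absolute constant $\gamma\in\mathbb{N}$ such that the following holds for $\varepsilon=2^{-m^\gamma}$.
If $U_h,V_h\in\R[x,y]$ are finitely many polynomials of degree less than $m$ and
\begin{equation}\label{eq:identity}
\Big((H+\varepsilon L)\sum_hU_h^2-\sum_hV_h^2\Big)\circ\Phi=0,
\end{equation}
then $U_h\circ\Phi=0$ for every $h$.
\end{proposition}

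\begin{proof}{Proof:}
We suppose that (\ref{eq:identity}) holds for some $0<\varepsilon<1$, with some $U_h\circ\Phi\ne0$, and we prove that
$\log(1/\varepsilon)\le m^{O(1)}$.

Let $\Omega$ be the cube where the real and imaginary parts of $z$, of $\ell$ and of the entries of $\zeta$ lie in $[1,2]$.
For $0<\lambda\le1$ we define
$$
\mathcal U(\lambda)=\int_\Omega\sum_hU_h\big(\Phi(z,\zeta,\lambda\ell)\big)^2>0,
$$
and we define $\mathcal V(\lambda)$ in the same way. On $\Omega$ we have $1\le\Delta(z,\bar z)\lesssim1$ and
$0\le L(\Phi(z,\zeta,\lambda\ell))\lesssim1$. So (\ref{eq:onphi}) and (\ref{eq:identity}) give
\begin{equation}\label{eq:ratio}
\mathcal V(\lambda)\asymp\lambda^2\,\mathcal U(\lambda)\qquad\hbox{for }\sqrt\varepsilon\le\lambda\le1.
\end{equation}

On the other hand, by Lemma \ref{lem:size}, for every $A\in\R[x,y]$ of degree less than $m$,
$$
\int_\Omega A\big(\Phi(z,\zeta,\lambda\ell)\big)^2\asymp\max_{r<m}N_r(A)^2\lambda^{2r}.
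$$
By Proposition \ref{prop:even}, there is $K$ independent of $A$, with $1\le K\lesssim1$, such that $N_r(A)\le K\max_{r'<r}N_{r'}(A)$ for every odd $r$.
For $\lambda\le1/K$, the least $r$ attaining the maximum above is therefore even. Summing over $h$, we obtain
$$
\mathcal U(\lambda)\asymp\max_{r<m,\ r\ {\rm even}}\Big(\sum_hN_r(U_h)^2\Big)\lambda^{2r}\qquad\hbox{for }\lambda\le1/K.
$$
Thus, in this range, $\log\mathcal U(\lambda)$ differs by at most $m^{O(1)}$ from a piecewise linear function of $\log\lambda$ with at most $m$ pieces,
whose slopes are multiples of $4$. The same is true of $\log\mathcal V(\lambda)$.

Together with (\ref{eq:ratio}), this gives a piecewise linear function with at most $2m$ pieces, whose slopes are congruent to $2$ modulo $4$, and
whose absolute value is at most $m^{O(1)}$ on the interval $[\frac12\log\varepsilon,-\log K]$. Each piece meets this interval in a set of length at most $m^{O(1)}$,
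and so $\log(1/\varepsilon)\le m^{O(1)}$.
\end{proof}

\section{Main result}\label{sec:main}

It remains to turn the implication (\ref{eq:implication}) into an inequality between four quadratic forms.
For this we perturb the Gram matrix of $u$ and $v$.

\begin{defn}\label{def:forms}
Let $\varepsilon$ be as in Proposition \ref{prop:nomult}, let $\delta>0$, and let $E=\delta(H+\varepsilon L)$.
We define real quadratic forms $G_1,\dots,G_4$ in $x$ by
$$
G_1=|u|^2+E,\qquad G_2=|v|^2+E,\qquad G_3+\ii G_4=\sum_hu_h\bar v_h,
$$
and a biquadratic form
$$
\begin{array}{rcl}
B&=&|y_0u-(y_1+\ii y_2)v|^2+(y_0^2+y_1^2+y_2^2)\,E\\[2mm]
&=&y_0^2\,G_1+(y_1^2+y_2^2)\,G_2-2y_0y_1\,G_3-2y_0y_2\,G_4.
\end{array}
$$
\end{defn}

\begin{proof}{Proof of Theorem \ref{main}:}
We begin by choosing $\delta$. Let $x$ and $y$ range over the unit spheres. Where $y_0u-(y_1+\ii y_2)v$ vanishes, $H+\varepsilon L>0$ by
(\ref{eq:implication}). By compactness, $B$ is positive for all sufficiently small $\delta>0$.

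The positivity of $B$ means that the $k$ leading principal minors of the matrix of $B(\cdot,y)$ are positive for every $y$ in the unit sphere of $\R^3$.
This is a formula with three quantified variables and one free variable $\delta$, and after clearing denominators its polynomials have degree and bitsize $m^{O(1)}$.
By quantifier elimination \cite[Theorem 14.16]{BPR}, it is equivalent to a quantifier free formula whose polynomials in $\Z[\delta]$ have degree and bitsize $m^{O(1)}$.
By Cauchy's bound, their non-zero roots have modulus greater than $2^{-m^{\gamma'}}$ for an absolute constant $\gamma'\in\mathbb{N}$.
So $B$ is positive for $\delta=2^{-m^{\gamma'}}$, and we fix this value.

The forms $G_1,\dots,G_4$ then have rational coefficients, with numerators and a common denominator of bitsize $m^{O(1)}$.
The polynomials below become integer polynomials after multiplication by this denominator, which does not affect the assertions.

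For each $x\ne0$, the form $B(x,\cdot)$ is positive definite. Hence $G_1$, $G_2$ and
$$
P_0=G_1G_2-G_3^2-G_4^2=\Big(|u|^2|v|^2-\Big|\sum_hu_h\bar v_h\Big|^2\Big)+E\,(L+E)
$$
are positive definite, and so is the quadratic form $L+E=\frac12(L+G_1+G_2)$.

We prove now items 1 and 3. We take
$$
Q_0=G_1+G_2,\qquad Q_1=G_1-G_2,\qquad Q_2=2G_3,\qquad Q_3=2G_4,
$$
so that $P=4P_0$. By (\ref{eq:onphi}),
$$
P_0\circ\Phi=\big((H+\varepsilon L)\cdot\delta(L+E)\big)\circ\Phi,\qquad
B\circ\Phi=\big((H+\varepsilon L)\cdot\delta(y_0^2+y_1^2+y_2^2)\big)\circ\Phi.
$$
Both polynomials are non-zero, and in both the second factor is a sum of squares of linear forms, not all vanishing on the image of $\Phi$.
Suppose that $P_0$ or $B$ has a multiplier of degree $2d<2m-4$. We apply Lemma \ref{lem:restriction} and multiply the polynomials $U_h$ by these linear forms.
We obtain an identity (\ref{eq:identity}) with $\deg U_h\le d+1$, $\deg V_h\le d+2<m$ and some $U_h\circ\Phi\ne0$.
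This contradicts Proposition \ref{prop:nomult}.

Finally, we prove item 2. We take
$$
F_1=G_1-1,\qquad F_2=G_2-t_1^2-t_2^2+t_3^2,\qquad F_3=G_3-t_1,\qquad F_4=G_4-t_2.
$$
A common real zero would satisfy $x\ne0$ and $P_0(x)=-t_3^2$, which is impossible. Bounds on $F_1,\dots,F_4$ give successively bounds on $x$, on $t_1,t_2$ and on $t_3$,
so $F_1^2+\dots+F_4^2$ tends to infinity at infinity.

Suppose that $1+\sum W_h^2$ belongs to the ideal $(F_1,\dots,F_4)$, with $\deg W_h\le d$. Modulo this ideal,
$t_1=G_3$, $t_2=G_4$ and $t_3^2=-P_0$, and the quotient ring is free over $\R[x]/(G_1-1)$ with basis $1,t_3$.
So $W_h$ is congruent to $V_h+t_3U_h$ for some $V_h,U_h\in\R[x]$ with $\deg V_h\le2d$ and $\deg U_h\le2d-2$, and
$$
P_0\sum_hU_h^2=1+\sum_hV_h^2\qquad\hbox{on the ellipsoid }G_1=1.
$$
Averaging this equality with its image under $x\mapsto-x$ replaces the square of each polynomial by the sum of the squares of its even part and its odd part.
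We homogenize the result to degree $4d$ with powers of $G_1$, which is a sum of squares of linear forms.
We obtain an equality of forms $P_0\,\sigma_0=G_1^{2d}+\sigma_1$, where $\sigma_0$ and $\sigma_1$ are sums of squares. It holds on the ellipsoid, and hence identically.
Therefore $\sigma_0$ is a multiplier of $P$ of degree $4d-4$. By item 1, $4d-4\ge2m-4$, that is, $2d\ge m$.
\end{proof}

\begin{remark}\label{rem:lasserre}
The quadratic polynomial $G_2-t_1^2-t_2^2$ has a positive minimum on the compact subset of $\R^{k+2}$ defined by the three quadratic equations $F_1=F_3=F_4=0$.
By item 2, no relaxation of degree less than $m$ in Lasserre's hierarchy (\cite{Las}) certifies a positive lower bound for it.
The first relaxation which may do so involves matrices of size $k^{\Omega(\sqrt k)}$, whereas the sign of the minimum is computed in polynomial time by the method of \cite{GP}.
\end{remark}

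\begin{remark}\label{rem:signs}
Let $m\ge5$. Proposition \ref{prop:even} also produces a sign condition on all the polynomials $A\in\R[x,y]$ of degree less than $m$.
We fix an ordering of the ring of real polynomials in the real and imaginary parts of $z$ and $\zeta$. We give to $A$ the sign $0$ if $A\circ\Phi=0$, and the sign of
$(-1)^iC_{ii}$ if the part of lowest degree of $A\circ\Phi$ is $C_{ii}|\ell|^{2i}$. Constants receive their usual sign, and the rules of ordered fields for the sign of a sum and of a product hold
as long as degrees stay below $m$. The Gram determinant of $u$ and $v$ receives the sign $0$ and $H$ receives the sign $-1$.
So the true implication (\ref{eq:implication}) cannot be derived from these rules in degree less than $m$, whatever the number of case distinctions.
\end{remark}

We do not know whether the order $\sqrt k$ in Theorem \ref{main} is optimal, nor whether three equations would suffice in item 2.
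Our result also leaves open whether the degree in Hilbert's 17th problem for arbitrary quartics grows polynomially with $k$.

\end{document}
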